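\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nab}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}

\begin{document}
\title{On $r$-th order recurrent spaces of arbitrary signature}
\author{Claude}
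\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the connected semi-Riemannian manifolds with
$\nab^r\RR=t\otimes\RR\not\equiv0$, for every order $r$, dimension and signature.
Such a manifold is recurrent, or locally a plane wave, or belongs to a new family
of pp-waves with cubic profile governed by the equianharmonic Weierstrass
function. The new family exists exactly when $r=2$ and the metric has at least two
positive and two negative directions. In particular, all the non-recurrent
solutions carry, locally, a parallel null vector field.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth connected semi-Riemannian manifold of dimension $n$ and
signature $(n_+,n_-)$, with curvature tensor $\RR$. One calls it \emph{$r$-th order
recurrent} when there is a smooth $r$-covariant tensor field $t$ with
\begin{equation}\label{eq:def}
\nab^r\RR=t\otimes\RR .
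\end{equation}
The \emph{recurrent} spaces, $r=1$, were classified in all signatures by Walker in
1950 \cite{walker}. The order $r=2$ goes back to Lichnerowicz \cite{lich} and was
studied by Roter \cite{roter}. McLenaghan and Thompson \cite{mt} settled it for
four-dimensional space-times, where the non-recurrent solutions are plane waves.
Kaigorodov \cite{kai} determined the algebraic form of $\RR$ for general $r$. The
spaces with $\nab^r\RR\equiv0$ have a separate theory \cite{tanno,ag,bss,galaev} and
are not our subject.

Senovilla \cite{sen23} studied a wider class of linear differential conditions on
$\RR$ and gave plane-wave models of every order in every indefinite signature. In
\cite[Section 6]{sen23} he conjectured that a parallel null vector field always
exists outside the locally symmetric case and, more strongly, that there are no
examples beyond his models. He singled out second-order recurrence in general
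signature as the simplest open case. Recently he solved \eqref{eq:def} for positive
definite metrics and all $r$ \cite{sen26}: only locally symmetric spaces and flat
extensions of surfaces occur. The latter are recurrent where $\RR\ne0$, and have to
be set aside in both conjectures.

Here we solve \eqref{eq:def} in every signature. The answer involves the
\emph{pp-waves}
\begin{equation}\label{eq:pp}
g=2\,du\,dv+2H(u,x)\,du^2+\eta_{ij}\,dx^idx^j,\qquad x\in\R^{n-2},
\end{equation}
where $\eta$ is a constant metric, used to raise indices.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be connected and $r$-th order recurrent, with $\nab^r\RR\not\equiv0$.
Then one of the following holds.
\begin{enumerate}
\item[(a)] $\RR$ takes values in a parallel line bundle, so that $g$ is recurrent
wherever $\RR\neq0$.
\item[(b)] Near every point, $g$ is a plane wave \eqref{eq:pp} with
\[
H=\tfrac12a_{ij}(u)x^ix^j,\qquad a^{(r)}=\theta(u)\,a .
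\]
\item[(c)] $r=2$ and, near every point, $g$ has the form \eqref{eq:pp} with
\[
H=\tfrac12\big(\theta(u)\eta_{ij}+b_{ij}(u)\big)x^ix^j+P(x),\qquad
\theta''=\theta^2,\qquad b''=\theta\,b .
\]
Here $P\neq0$ is a cubic form in the elements of a totally null space $Z$ of linear
forms on $\R^{n-2}$, and $b_{ij}\zeta^j=0$ for all $\zeta\in Z$.
\end{enumerate}
Conversely, the metrics in \textup{(b)} and \textup{(c)} satisfy \eqref{eq:def} with
$t=\theta\,du^{\otimes r}$. Those in \textup{(c)} with $\theta\not\equiv0$ are
neither recurrent nor plane waves.
\end{theorem}

In (c), $\theta/6$ is a translate of a Weierstrass function with $g_2=0$, and $b$
solves a Lam\'e equation. The family exists exactly when $n_+,n_-\ge2$. Its simplest
member is
\[
g=2\,du\,dv+2\,dz\,dw+2\Big(\frac{6zw}{u^2}+z^3\Big)du^2,\qquad
\nab^2\RR=\frac6{u^2}\,du\otimes du\otimes\RR .
\]

\begin{corollary}\label{cor}
Let $(M,g)$ be as in Theorem \ref{thm:main} and not of class \textup{(a)}. Then its
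universal cover has a parallel null vector field. If $r\ge3$, or
$\min(n_+,n_-)\le1$, or $g$ is geodesically complete, then $g$ is locally a plane
wave.
\end{corollary}

Thus, for these spaces, the conjecture on parallel null vectors is true. Plane
waves exhaust them for every $r\ge3$, but not for $r=2$.

The proof first produces a foliation by flat totally geodesic hypersurfaces, and
then shows that $g$ is a pp-wave with $H$ polynomial in $x$. If $H$ is not
quadratic, a degree function shows that $t=\theta(u)\,du^{\otimes r}$. A matrix
version of the chain $G_k$ introduced in \cite{sen26} then leads to an arithmetic
condition on $r$, whose only solution is $r=2$.

\section{Reduction to a flat foliation}\label{sec:red}

We put $\RR(X,Y,Z,V)=g(\RR(X,Y)Z,V)$ and identify $2$-forms with skew
endomorphisms. In $\nab^kT(X_1,\dots,X_k)$ the outermost derivative is along $X_1$.
We write $T\parallel T'$ if $T$ is a multiple of $T'$, $\odot$ for the symmetric
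product, and $(\nu)_k=\nu(\nu-1)\cdots(\nu-k+1)$. The Leibniz rule reads
$\nab^k(fT)=\sum_j\nab^jf*\nab^{k-j}T$, where $*$ is the shuffle product, the sum
over all interleavings of the derivative arguments. Over an integral domain of
characteristic zero this product is commutative and has no zero divisors
\cite{radford}.

Let $\U$ be the open set where $\nab^r\RR\ne0$ and $\nab\RR$ is not of the form
$\lambda\otimes\RR$. In Sections \ref{sec:red}--\ref{sec:chain} we work on an
arbitrary non-empty open subset of $\U$, so $r\ge2$, and we shrink it whenever
convenient. The conclusions therefore hold on an open dense subset of $\U$.

We recall the algebraic facts of \cite{kai}, see \cite[Section 2]{sen23}. Let $\LL$
consist of the $1$-forms $\om$ with $\om\wedge\RR=0$. The tensor $t$ is symmetric in
its last two indices, and its last index lies in $\LL$. For $0\ne\om\in\LL$ put
$W=\ker\om$. Then
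\[
\RR=\sum_i\epsilon_i\,F_i\otimes F_i,\qquad F_i=\om\wedge\alpha_i,\qquad
S:=\sum_i\epsilon_i\,\alpha_i^2\big|_W,
\]
with $\epsilon_i=\pm1$ and the $\alpha_i|_W$ independent. In \emph{type I},
$\rk S\ge2$ and $\LL=\langle\om\rangle$. In \emph{type II}, $\rk S=1$ and
$\dim\LL=2$. The nullity $\N=\{U:\RR(U,\cdot)=0\}$ has annihilator
$\N^\circ=\langle\om,\alpha_i\rangle$.

Two remarks will be used often. Every image $T$ of $\RR$ under a parallel linear map
satisfies $\nab^rT=t\otimes T$. Along a geodesic annihilated by $\LL$, the
components of $\RR$ in a parallel frame are polynomials.

\begin{lemma}\label{lem:flat}
Let $\Pi\subset T^*M$ be a parallel flat subbundle, and $T$ a section of a flat
bundle $E$ with $\nab T\in\Pi\otimes E$ and $\nab^rT=t\otimes T\neq0$. Where
$\nab T\not\equiv0$ modulo $T$, there is a $1$-form $\lambda$ with
$t\parallel\lambda^{\otimes r}$ and $\nab T\equiv\lambda\otimes T'$ modulo $T$.
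\end{lemma}

\begin{proof}
The components of $T$ depend only on functions with parallel differential, so all
$\nab^kT$ are symmetric. Hence $t$ is symmetric. Modulo $T$ we have
$\nab^{r+1}T(X,Y,\dots)\equiv t(Y,\dots)\nab_XT$, and the symmetry in $X,Y$ gives
the claim.
\end{proof}

\begin{lemma}\label{lem:null}
In type I, $\om$ is null and $\om^\sharp\in\N$.
\end{lemma}

\begin{proof}
Let $\mm=\langle F_i\rangle$, $T_0=\RR$ and
$T_{k+1}=\sum\epsilon_iF_i\otimes F_i\cdot T_k$. The symmetry of $t$ gives
$\nab^{r-2}T_1=0$, so $T_k=0$ for large $k$ by the Ricci identity.

Suppose $\om$ is not null (cf.\ \cite[Theorem 3]{sen23}), and take
$\alpha_i\perp\om$. The last non-zero $T_k$ is $\mm$-invariant, so its first pair of
indices spans a non-zero subspace of $\mm$ stable under brackets with $\mm$. This is
impossible: $\dim\mm\ge2$, and for independent $\alpha,\alpha'$ the bracket
$[\om\wedge\alpha,\om\wedge\alpha']$ is a non-zero multiple of
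$\alpha\wedge\alpha'\notin\mm$.

So $\om$ is null. If $\om^\sharp\notin\N$, then $\mm=\R F\oplus\mm_1$, where $F$ is a
boost acting on $\mm_1\ne0$ with weight $1$. Now $F\cdot\RR\neq0$, and $\mm$ maps its
tensor powers into sums of positive weight spaces, on which $F$ is injective. Hence
no $T_k$ vanishes, a contradiction.
\end{proof}

For a totally geodesic distribution $\mathcal D$ and $U\in\mathcal D$, the
\emph{splitting tensor} is the endomorphism $C_UX=-\nab_XU$ of $TM/\mathcal D$. Along
a geodesic with velocity $U\in\mathcal D$ and $\RR(\cdot,U)U=0$ it obeys the Riccati
equation $C'=C^2$, so $C(s)=C_0(I-sC_0)^{-1}$. The second Bianchi identity shows that
$\N$ is totally geodesic and that, for $U\in\N$,
\begin{equation}\label{eq:bianchi}
(\nab_U\RR)(X,Y)=\RR(C_UX,Y)+\RR(X,C_UY).
\end{equation}

\begin{proposition}\label{prop:fol}
One can choose $\om\in\LL$ so that $\nab_X\om\parallel\om$ for all $X\in W$. In type
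II, moreover, $\nab\om\in T^*M\otimes\LL$, and $\LL=\langle\om,\alpha\rangle$ with
$\nab\alpha\equiv\om\otimes\mu\not\equiv0$ modulo $\LL$.
\end{proposition}

\begin{proof}
\emph{Type II.} We begin as in \cite{sen26}. Along a nullity geodesic
\eqref{eq:bianchi} gives $\RR(s)=\RR(0)/\det(I-sC_0)$. This is a polynomial, so every
$C_U$ is nilpotent. We may assume $C\ne0$, since otherwise $\LL$ is parallel and
$\RR$ is recurrent. A linear space of nilpotent $2\times2$ matrices has dimension at
most one. Hence $\LL$ has a basis $\om,\alpha$ with $\nab\om\equiv0$ and
$\nab\alpha\equiv\om\otimes\mu\ne0$ modulo $\LL$. Write
$\nab\om\equiv\beta\otimes\alpha$ modulo $\om$. The Ricci identity for $\om$, taken
modulo $\LL$, gives $\beta\wedge\om=0$.

\emph{Type I.} Let $B=\nab\om|_{W\times W}$. Restricting the last pair of indices in
the second Bianchi identity to $W$ shows that the product $S\wedge B$ of double forms
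vanishes. As $\rk S\geq2$, both indices of $B$ then lie in $\langle\alpha_i\rangle$.
If $\rk S\ge3$ we get $B=0$, because multiplication by a metric is injective on
$(1,1)$-forms in dimension at least three. If $\rk S=2$ we get that $B$ is trace-free
with respect to $S$. Suppose that $\rk S=2$ and $B\neq0$.

\emph{Step 1: the nullity.} For $U\in\N$ and any $X$, the tensor
$\nab^{r+1}\RR(U,X,\dots)$ is symmetric in $U,X$, so
\[
t(X,\dots)\nab_U\RR\equiv t(U,\dots)\nab_X\RR\pmod{\RR}.
\]
Take $X\in W$ with $B(X,\cdot)\neq0$. Restricting the first curvature pair to $W$
kills $\RR$ and $\nab_U\RR$, but not $\nab_X\RR$. Hence $t(U,\dots)=0$, and then
$\nab_U\RR\parallel\RR$. By \eqref{eq:bianchi}, the transpose of $C_U$ acts by scalars
$c_0$ on $\langle\om\rangle$ and $c_1$ on $\N^\circ/\om$, and
$\RR(s)=\RR(0)/((1-c_0s)(1-c_1s))$ along the geodesic. So $c_0=c_1=0$. Thus
$\nab_U\RR=0$, and
\[
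\nab\alpha\equiv\om\otimes\mu(\alpha)\pmod{\N^\circ}\qquad(\alpha\in\N^\circ)
\]
for a linear map $\mu:\N^\circ/\om\to T^*M/\N^\circ$. The Ricci identities for $\om$
and $\alpha$, taken modulo $\N^\circ$, give
\[
\mu\big(B(X,\cdot)\big)=0\quad(X\in W),\qquad d\om|_W\otimes\mu=0 .
\]
Also $\nab_X\om\perp\N^\circ$ for $X\in W$, because $\om^\sharp\in\N$ and $\N$ is
parallel along $W$.

If $\mu=0$ and $\N^\circ$ is totally null, then $\N^\circ$ is parallel and flat.
Lemma \ref{lem:flat} applies to $\RR$, with $\lambda\parallel\om$ because of the last
index of $t$, and gives $B=0$. This case is therefore excluded, and with it
$\rk B=2$. So $B=\beta\otimes\gamma$, and $\Pi:=\langle\om,\gamma\rangle$ is
orthogonal to $\N^\circ$. In particular the curvature annihilates $\Pi$.

\emph{Step 2: $\Pi$ is parallel.} If $\mu=0$, then $\Pi$ is the radical of the
parallel bundle $\N^\circ$. Let $\mu\ne0$. Then $d\om|_W=0$, so
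$\beta\parallel\gamma$, and the trace condition gives
\begin{equation}\label{eq:FF}
\RR=F\odot F',\qquad F=\om\wedge\gamma,\qquad F'=\om\wedge\alpha .
\end{equation}
Modulo $\Pi$ we have $\nab\om\equiv c\,\om\otimes\alpha$, and also
$\nab\gamma\equiv c'\om\otimes\alpha$ by the Ricci identity for $\gamma$ modulo
$\N^\circ$. Thus $\ker\Pi$ is totally geodesic. For $Y\in\ker\Pi$ we have
$\RR(\cdot,Y)Y=0$, and its splitting tensor has $\det C_Y=0$ and
$\tr C_Y=c\,\alpha(Y)$. For $X\in W$ and any $V$, the Bianchi identity gives
\[
(\nab_Y\RR)(X,V,V,Y)=\tr C_Y\cdot\RR(X,V,V,Y).
\]
Along the geodesic tangent to $Y$ this component is therefore proportional to
$1/(1-s\tr C_Y)$. Being a polynomial, it forces $c=0$. The Ricci identity for $\om$
modulo $\Pi$ now gives $c'=0$.

\emph{Step 3: the case $\beta\parallel\gamma$.} In \eqref{eq:FF} take $F$ parallel.
The class $T$ of $F'$ modulo $F$ is a section of the flat bundle
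$\Pi\otimes(\Pi^\perp/\Pi)$, and $F\wedge\nab T=0$ by the Bianchi identity. Lemma
\ref{lem:flat} gives $\nab_XT\parallel T$ for $X\in W$, so $B=0$, a contradiction.

\emph{Step 4: the case $\beta\nparallel\gamma$.} Now $\mu=0$. We can scale $\beta$ to
a unit $1$-form, and it is then parallel modulo $\Pi$. By the trace condition,
$S=b\,\beta^2+b'\gamma^2$ with $b\ne0$. Take $\om=dz_1-f\,dz_2$, where $dz_1,dz_2$ is
a parallel basis of $\Pi$, and let $\pa=\beta^\sharp$. Then $\pa f\neq0$. Modulo
$\Lambda^2\Pi$, the components of $\RR$ in a parallel frame are, up to sign, the
functions $\phi=b,\,fb,\,f^2b$. They satisfy $d\phi\in\N^\circ$, and
$\nab^{r-1}\pa\phi=0$ because the last index of $t$ lies in $\Pi$.

Let $\psi$ be any function with $d\psi\in\N^\circ$ and $\nab^k\psi=0$, $k\ge3$. Then
$d(\pa\psi)\in\N^\circ$ and $\nab^{k-1}\pa\psi=0$. The skew part of $\nab^2d\psi$ is
$\pm b\,\pa\psi\,(\om\wedge\beta)\otimes\om$, so also $\nab^{k-3}(\phi\,\pa\psi)=0$.
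Consequently each $\phi$ is a polynomial along the integral curves of $\pa$, and
$(\phi\pa)^j\pa\phi=0$ for large $j$. This forces $\deg\phi\le1$. But $b,fb,f^2b$
cannot all have degree at most one when $f$ is not constant.
\end{proof}

\section{The adapted frame}\label{sec:frame}

By Proposition \ref{prop:fol}, $W$ is tangent to totally geodesic hypersurfaces
$u=\text{const}$, along which $\nab$ is flat. On a transversal curve choose a frame
$e_0,\dots,e_{n-1}$ with $e_a\in W$ for $a\ge1$. Extend it by parallel transport along
the leaves, and normalise $\om(e_0)=1$. Use affine coordinates $x^a$ on the leaves,
centred on the curve, with $\pa_a=e_a$. In this frame the connection form is $A\,du$.
Let $J$ be the vector $\pa_u$, and put $y=\om(J)$ and $\epsilon=g(\om,\om)$. The
torsion and curvature equations are $\pa_aJ=Ae_a$ and $\pa_aA=y\,\RR(e_a,e_0)$, whence
\begin{equation}\label{eq:frame}
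\pa_a\pa_bJ=yS_{ab}\,\om^\sharp,\qquad \pa_a\pa_by=\epsilon\,yS_{ab},\qquad
\nab_J\om|_W=-d_xy .
\end{equation}

\begin{lemma}\label{lem:poly}
$\epsilon=0$, $y$ is affine in $x$, and $S$, $A$, $J$ are polynomial in $x$.
\end{lemma}

\begin{proof}
In type I this follows from Lemma \ref{lem:null}, the polynomiality of $\RR$ along
$W$, and \eqref{eq:frame}. For type II we adapt the main argument of \cite{sen26}.
Take $\alpha$ constant on the leaves and write $\RR=K\,F\otimes F$,
$F=\om\wedge\alpha$. By \eqref{eq:frame} and Proposition \ref{prop:fol}, on a fixed
leaf $y$ and $K$ depend only on $z=\alpha(x)$. For a constant $U\in\N$ the number
$(\nab_JF)(e_0,U)$ is constant on the leaf, because $\pa_aA\,U=0$. Choose $U$ so that
it equals $1$. Then $\nab^2\RR(e_0,e_0;e_0,U,e_0,U)=2K/y^2\ne0$, so $r\ge3$.

Fix $X\in W$ with $\alpha(X)=1$, let $'=d/dz$, and put
\[
G_k=\nab^{k+1}\RR(e_0,X,\dots,X;\,e_0,X,e_0,U),\qquad
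\Sigma_k=\sum_{j<k}G_j^{(k-1-j)} .
\]
Then $G_0=K/y$, and \eqref{eq:def} gives $G_k^{(r-1-k)}=0$ for $k<r$. In particular
$G_0$ is a polynomial of degree $d\le r-2$, and it remains to prove $\epsilon=0$.
Since $\RR(e_0,X)X=-K\om^\sharp$, the Ricci identity gives, with $q=\epsilon K$,
\begin{equation}\label{eq:chain}
G_{k+1}=G_k'+q\,\Sigma_k,\qquad \Sigma_{k+1}=\Sigma_k'+G_k .
\end{equation}
Hence
\begin{equation}\label{eq:GY}
(G_0Y)^{(k)}=G_kY+\Sigma_kY'\qquad\text{whenever } Y''=qY .
\end{equation}
Suppose $\epsilon\neq0$. As $qG_0=G_2-G_0''$ is a polynomial, $q$ and $y=K/G_0$ are
rational. Comparing degrees in $y''=qy$ gives $\deg q=-2$ and $\deg y=-d-2$. Thus
$d\ge2$, and there is a second solution $Y\sim z^{d+3}$ at infinity. By
\eqref{eq:GY}, $G_k$ is a constant multiple of $Y'(G_0y)^{(k)}-y'(G_0Y)^{(k)}$. Up to
a non-zero factor it is therefore
\[
\big[(d+3)(-2)_k+(d+2)(2d+3)_k+o(1)\big]z^{d-k}.
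\]
For $k=d+1\le r-1$ the second term in the bracket has larger modulus than the first.
So $G_{d+1}$ is not a polynomial, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dy}
$d_xy=0$; that is, the line spanned by $\om$ is parallel.
\end{lemma}

\begin{proof}
Suppose $\xi:=d_xy\ne0$, and extend $\xi$ by $\xi(e_0)=0$. Since $\om$ is null,
$\xi(\om^\sharp)=0$. So $\chi:=\pa_uy-\xi(J)$ is affine in $x$, and on $W$
\[
\nab_J\om=-\xi,\qquad \nab_J\xi=d_x\chi .
\]
Extend $A,J,S$ polynomially to all $x\in\R^{n-1}$. The connection is regular
everywhere, and the frame is a tangent frame where $y\ne0$. There the values of
$\nab^r\RR$ remain proportional to $\RR$, this being a rational identity in $x$. On
$\{y=0\}$ put $\Xi=\pa_u-J^a\pa_a$.

\emph{Claim. Let $T=y^m\hat T$ be an image of $\RR$ under a parallel map. At a point
with $y=0$, $\chi\ne0$ and $\hat T\ne0$, one has $\nab_\Xi\hat T\parallel\hat T$.}

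Starting at that point, with $\om(V)\ne0$ and $s=0$, solve
\[
\frac{dx}{du}=\frac{y\,V}{\om(V)}-J,\qquad \frac{dV}{du}=-AV,\qquad
\frac{ds}{du}=\frac y{\om(V)} .
\]
Where $y\neq0$ this is a geodesic with affine parameter $s$. Its initial velocity is
$\Xi$, and $\Xi y=\chi\ne0$, so $s=\pm\sigma^2$ for a smooth parameter $\sigma$. If
the claim fails, two components of $T$ in a parallel frame vanish to the exact orders
$m$ and $m+1$ in $\sigma$. The quantity $s^r\phi^{-1}d^r\phi/ds^r$ is the same for
both components $\phi$, so in the limit $(\frac m2)_r=(\frac{m+1}2)_r$. Exactly one of
these numbers is an integer, which proves the claim.

Write $S=y^m\hat S$ with $m$ maximal. By \eqref{eq:frame}, $yS$ is the Hessian of a
polynomial, which we can take to be $y^{m+3}h$ with $y\nmid h$. With $F=\om\wedge\xi$,
\[
\hat\RR=(m+3)\big[(m+2)h\,F\odot F+2y\,F\odot(\om\wedge d_xh)\big]+O(y^2).
\]
The claim gives $(m+2)h\,d_x\chi+\chi\,d_xh\equiv0$ modulo $\xi$ wherever $y=0$ and
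$\chi h\ne0$. So $\chi^{m+2}h$ is constant on the hyperplane $y=0$ of each leaf, and
hence so is $\chi$. Thus $\Pi=\langle\om,\xi\rangle$ is parallel. In type II we have
$\Pi=\LL$, contradicting Proposition \ref{prop:fol}.

In type I, $\RR$ lies in the largest but not in the smallest of the parallel bundles
\[
\Lambda^2\Pi\odot\Lambda^2\Pi\ \subset\ \Lambda^2\Pi\odot(\Pi\wedge T^*M)\ \subset\
(\Pi\wedge T^*M)\odot(\Pi\wedge T^*M).
\]
In one of the successive quotients it has a non-zero image $T=\om\otimes T'$, a
section of a bundle $\Pi\otimes E$. As $\nab_\Xi\om\nparallel\om$, the claim forces
$\chi=0$ on $y=0$, that is, $\chi=\kappa(u)y$. Define $Q\in\Pi^*$ by $Q(\om)=0$ and
$Q(\xi)=y$. The formulae for $\nab_J\om$ and $\nab_J\xi$ now give $\nab_XQ=X|_\Pi$ for
all $X$, so $\nab^2Q=0$. Under $\Pi\cong\Pi^*\otimes\Lambda^2\Pi$ we have
$T=Q\otimes T''$, and
\[
t\otimes T=\nab^rT=Q\otimes\nab^rT''+\nab Q*\nab^{r-1}T''.
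\]
Evaluating the factor $\Pi^*$ on $\om$ gives $\om*\nab^{r-1}T''=0$. Hence
$\nab^{r-1}T''=0$ and $t\otimes T=0$, a contradiction.
\end{proof}

Now take the transversal curve to be an affinely parametrised null geodesic, with
$e_0$ its velocity and the frame parallel along it. By \eqref{eq:frame},
$J=e_0+H\om^\sharp$, where on each leaf $H$ has Hessian $S$ and vanishes at the origin
together with its gradient. Choose $\om^\sharp$ as one of the $e_a$, with coordinate
$v$, and the others orthogonal to $e_0$. Then $g$ takes the form \eqref{eq:pp}, except
that $H$ may depend on $v$.

\begin{lemma}\label{lem:v}
$H$ does not depend on $v$.
\end{lemma}

\begin{proof}
We must show $\om^\sharp\in\N$, which in type I is Lemma \ref{lem:null}. If it fails
in type II, then $H=k(u)z^{m+2}+\cdots$ is a polynomial in $z=v+\beta_i(u)x^i$, with
$m\geq0$. Here $\RR=K\,F\otimes F$ with $K=H_{vv}$ and
$F=du\wedge(dv+\beta_idx^i)$, and $\nab F=\beta_i'\,du\otimes(du\wedge dx^i)\neq0$.

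The map $\om\wedge\lambda\mapsto\lambda(\om^\sharp)$ is parallel, so $KF$ and $K$ are
images of $\RR$ under parallel maps. Along a geodesic with $\dot u\neq0$ the forms
$du\wedge dx^i/\dot u$ are parallel. Therefore
\[
\sum_{j=1}^r\binom rj K^{(r-j)}\big(\dot u^2\beta_i'(u)\big)^{(j-1)}=0,
\]
where the superscripts denote derivatives in the affine parameter $s$. By
polynomiality this holds for all $v,x$. Substitute
$(u,v,x)\to(u_0+\delta^{m+1}u,\ \delta^{-1}v,\ \delta^{m/2}x)$ and let $\delta\to0$.
Then $\delta^{-m}g$ converges smoothly to the metric with $H=k(u_0)v^{m+2}$, and the
identity survives with $K=v^m$ and $\beta'$ a non-zero constant. The limit metric has
a null geodesic with $v=s$ and $\dot u=-1/(k(u_0)s^{m+2})$. On it $\dot u^2$ is a
multiple of $(s^{-2m-3})'$, and the identity becomes $(-m-3)_r=(m)_r$. This is false,
since the left side has larger modulus.
\end{proof}

\section{Polynomial waves}\label{sec:waves}

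We have reached the metric \eqref{eq:pp} with $H$ polynomial in $x$. Subscripts on $H$
denote derivatives in $x$. The forms $du$ and $du\wedge dx^i$ are parallel, and
\begin{equation}\label{eq:ppR}
\nab dx^i=H^i\,du\otimes du,\qquad \RR=H_{ij}\,(du\wedge dx^i)\otimes(du\wedge dx^j).
\end{equation}
So \eqref{eq:def} says that $\nab^r\phi=t\,\phi$ for all $\phi$ in the real span $\Sp$
of the entries of $S=(H_{ij})$. In this section and the next \emph{we assume that some
$H_{ijk}$ is non-zero at the origin}. Recall that $H=H_i=0$ on $x=0$. We replace all
functions of $u$ by their Taylor series, regarded in the field $\FF=\R((u))$.

Introduce variables $p^i$ and the derivations of $\FF[x,p]$
\[
D_0=\pa_u+p^i\pa_i+H^i\frac{\pa}{\pa p^i},\qquad D_i=\pa_i,\qquad
[D_i,D_0]=H_i^j\frac{\pa}{\pa p^j}.
\]
For a word $w=w_1\dots w_k$ in the letters $0,\dots,n-2$ put
$D_w=D_{w_1}\cdots D_{w_k}$. By \eqref{eq:ppR}, the $D_w\phi$ are the components of
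$\nab^k\phi$ on the vectors $\pa_u+p^i\pa_i$ and $\pa_i$. Thus
\begin{equation}\label{eq:words}
D_w\phi=t_w\,\phi\qquad(\phi\in\Sp,\ w\text{ of length }r).
\end{equation}
On $D_w\phi$ and $t_w$, the operator $\pa/\pa p^i$ acts by summing over all ways of
replacing one letter $0$ by $i$. Below, the letters $i,j,k,l,m$ in a word are non-zero.

Let $\#w$ be the number of non-zero letters of $w$. Define the \emph{height} of
$f\in\FF[x,p]$ by $\hgt f=\sup\{\#w: D_wf\neq0\}$. Clearly
$\hgt D_wf\le\hgt f-\#w$, and $\FF$-linear combinations do not raise the height.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item[(i)] If $f,h\ne0$ have finite height, then $\hgt(fh)=\hgt f+\hgt h$.
\item[(ii)] If $f\in\FF[x]$ has infinite height and all $\pa_if$ have finite height,
then $f$ is irreducible.
\item[(iii)] If $f\in\FF[x]$ satisfies
$\sum_{j=0}^rb_j\,du^{\otimes j}*\nab^{r-j}f\in\FF\,du^{\otimes r}$, with $b_j\in\FF$
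not all zero, then $f$ has finite height.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $f\mapsto\sum_w(D_wf)\,w$ is a homomorphism into the shuffle algebra of
formal series, which has no zero divisors. Compare the parts with maximal $\#w$.

(ii) Let $\mathcal Z$ be the $\FF$-space of linear forms of finite height. A
polynomial whose first derivatives all lie in $\FF[\mathcal Z]$ is the sum of an
element of $\FF[\mathcal Z]$ and a linear form. By induction on the degree,
$\FF[\mathcal Z]$ is thus the set of all elements of finite height in $\FF[x]$. So $f$
is the sum of an element of $\FF[\mathcal Z]$ and a linear form outside $\mathcal Z$.

(iii) Cancel shuffle factors $du$ to get a relation of some order $r'$ with $b_0\ne0$.
For $w$ of length $r'$ it expresses $D_wf$ through words obtained by deleting zeros, up
to an element of $\FF$ if $\#w=0$. By induction, every $D_wf$ with $\#w\ge1$ is an
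$\FF$-linear combination of terms $D_{w'}f$ with $\#w'=\#w$ and $w'$ shorter than $r'$.
\end{proof}

The next lemma is proved in Appendix \ref{app:conic}. By its first part, it applies to
solutions in $\FF$, since these converge.

\begin{lemma}\label{lem:conic}
Let $f(u)$ be a non-constant rational function and $r\ge2$. The equation
$(fb)^{(r)}=fb^{(r)}$ has only regular singular points on the Riemann sphere. If a
solution also satisfies $(f^2b)^{(r)}=f^2b^{(r)}$, then $b^{(r)}=0$.
\end{lemma}

\begin{proposition}\label{prop:II}
Type II does not occur.
\end{proposition}

\begin{proof}
In type II, $H=h(u,z)$ with $z=\alpha_i(u)x^i$ and $\alpha\wedge\alpha'\ne0$. So
$S=K\alpha^2$, where $K=h_{zz}\notin\FF$. Apply to $\nab^rS=t\otimes S$ an $\FF$-linear
functional which kills $\alpha^2$ but not $(\alpha^2)'$. Lemma \ref{lem:height}(iii)
gives $\hgt z\le\hgt K<\infty$.

Suppose that $g(\alpha^{(j)},\alpha)\ne0$ for some least $j\ge0$. Then
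\[
D_iD_0^{j+2}z=\alpha_i^{(j+2)}+(j+1)\,g(\alpha^{(j)},\alpha)\,\alpha_iK,
\]
which gives $\hgt K<\hgt z$. So there is no such $j$, and the Taylor coefficients of
$\alpha$ span a totally null space. Its elements are parallel by \eqref{eq:ppR}, and
the proof of Lemma \ref{lem:flat} gives $t=\theta\,du^{\otimes r}$, where $\theta$ may
depend on $x$. Hence $\nab^{r-1}H_{ijk}=0$, so that
$H_{ijk}=K_z\alpha_i\alpha_j\alpha_k$ is a polynomial in $(u,x)$. Some ratio, say
$f=\alpha_2/\alpha_1$, is therefore rational and non-constant. Fix $x$ with
$\theta K\neq0$ and put $b=K\alpha_1^2$. Then $b$, $fb$ and $f^2b$ all solve
$\phi^{(r)}=\theta\phi$, contradicting Lemma \ref{lem:conic}.
\end{proof}

So $\rk S\ge2$, and $\nab^{r-1}\pa_i\phi=0$ for $\phi\in\Sp$. Call $S$ \emph{simple}
if the ratios of its entries lie in $\FF(z)$ for a single linear form $z=\alpha(x)$
over $\FF$. In that case
\begin{equation}\label{eq:simple}
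S=K(z)\,\alpha^2+a,\qquad a_{ij}\in\FF .
\end{equation}
Indeed, write $S=f\hat S(z)$ with $f$ a non-zero entry, and let $\alpha(Y)=0$. The
symmetry of $H_{ijk}$ gives
$(Yf)\hat S(X)=(Xf)\hat S(Y)+f\alpha(X)\,\pa_z\hat S(Y)$. Choosing $X$ with
$\hat S(X)\nparallel\hat S(Y)$ shows that $Yf/f\in\FF(z)$. So $Yf=0$, and
\eqref{eq:simple} follows. In particular the ratios do not all lie in $\FF$: otherwise
\eqref{eq:simple} would hold for every $z$, forcing $H_{ijk}=0$.

\begin{lemma}\label{lem:op}
If $S$ is not simple, there is a component $\vartheta=t_w\ne0$, independent of $p$,
such that for each $\phi\in\Sp$
\begin{equation}\label{eq:op}
\pa_k(\vartheta\phi)=c^mH_{mk}\qquad\text{with real constants }c^m=c^m(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ run over the words of length $r-2$. Suppose that some $t_{klv}\ne0$, and fix a
generic real $p$. For $\phi_1\ne0$ in $\Sp$ and any ratio $\rho=\phi_2/\phi_1$, the
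Hessian of $D_v\phi_2$ is $\rho$ times that of $D_v\phi_1$. So each row of the latter
has zero exterior product with $d_x\rho$, and it has rank one. A polynomial with
Hessian of rank one is a polynomial in one linear form plus an affine function. (It
suffices to see this over $\mathbb C$. The gradient is constant on the hyperplanes
tangent to the kernel and differs on neighbouring ones, so they are parallel.) Then
$S$ would be simple. Hence all $t_{klv}$ vanish.

Suppose next that all $t_{0kv}$ vanish. Then $\psi=D_v\phi$ is affine in $x$, and
$\pa_l\psi$ is killed by $D_0$, by $D_k$ and by their commutator. Therefore
\[
t_{k0v}\,\phi=[D_k,D_0]\psi=H_k^m\,\frac{\pa\psi}{\pa p^m}\Big|_{x=0}.
\]
For fixed $p$, multiplication by $t_{k0v}$ thus preserves the finite-dimensional space
$\FF\Sp$, so $t_{k0v}\in\FF$. The forms $\phi\,t_{k0v}\,dx^k=d_xD_{0v}\phi$ are closed
and $S$ is not simple, so $t_{k0v}=0$.

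Let $\mathcal W$ be the set of words $kv$ if some $t_{0kv}\ne0$, and the set of all
words of length $r-1$ otherwise. In both cases $t_{lw'}=0$ for all $w'\in\mathcal W$,
and some $t_{0w'}\neq0$. Choose such a $w'$ with $\#w'$ maximal, and put
$\vartheta=t_{0w'}$. By maximality, $\vartheta$ does not depend on $p$, and
$c_m=\pa(D_{w'}\phi)/\pa p^m$ is killed by $D_0$ and all $D_l$. As $H^i=0$ on $x=0$,
this means $c_m\in\R[p]$. Finally
$\pa_k(\vartheta\phi)=[D_k,D_0]D_{w'}\phi=H_k^mc_m$, and we set $p=0$.
\end{proof}

\begin{proposition}\label{prop:theta}
$t=\theta\,du^{\otimes r}$ with $0\ne\theta\in\FF$.
\end{proposition}

\begin{proof}
This is clear if $\Sp$ contains a non-zero element of $\FF$. Assume $\Sp\cap\FF=0$.

\emph{Case 1: $S$ is simple.} In \eqref{eq:simple} we have $K\notin\FF$ and
$a\nparallel\alpha^2$. The direction of $\alpha$ is not constant, since
$\Sp\cap\FF=0$. So $\alpha^2,(\alpha^2)',(\alpha^2)''$ are independent over $\FF$, and
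some functional kills $\alpha^2$ and $a$ but not both derivatives. By Lemma
\ref{lem:height}(iii), $K$ has finite height. Both $t_w$ and $t_wK$ are $\FF$-linear
combinations of entries of $D_wS$. If $t_w\ne0$, Lemma \ref{lem:height}(i) gives
$\hgt t_w+\hgt K\le\hgt K-\#w$. So $\#w=0=\hgt t_w$, as required.

From now on $S$ is not simple, and we seek a contradiction. By \eqref{eq:op}, the
operators $A_k\phi=\pa_k(\vartheta\phi)=D_{kw}\phi$ preserve $\Sp$.

\emph{Case 2: some non-zero $\phi\in\Sp$ has finite height.} The $A_k$ lower finite
heights, so they all kill some $\phi_0\ne0$. Then $\vartheta\phi_0\in\FF$, and
$\vartheta$ has negative degree in $x$. The space $\mathcal V=\vartheta\,\FF\Sp$
consists of polynomials, not all constant, and is preserved by the degree-lowering
operators $\vartheta\pa_k$. A non-constant $\psi\in\mathcal V$ of least degree has
$\vartheta\,d_x\psi=d_xz$ for a linear form $z$, so $\vartheta\in\FF(z)$. If $z(Y)=0$,
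the operators
\[
\operatorname{ad}(\vartheta\pa_z)^j(\vartheta\pa_Y)
=\big((\vartheta\pa_z)^j\vartheta\big)\,\pa_Y
\]
vanish on $\mathcal V$ for large $j$. Their coefficients are non-zero, since
$\deg\vartheta<0$. Hence $\pa_Y\mathcal V=0$ and $S$ is simple, a contradiction.

\emph{Case 3: all non-zero $\phi\in\Sp$ have infinite height.} By Lemma
\ref{lem:height}(ii) they are irreducible. They are not all associated, and each
$\vartheta\phi$ is a polynomial, so $\vartheta$ is a polynomial. As the $A_k$ preserve
$\Sp$ and $\Sp\cap\FF=0$, its degree is exactly one. Put $\sigma_k=\pa_k\vartheta$.

The operators $[A_k,A_l]=\vartheta(\sigma_k\pa_l-\sigma_l\pa_k)$ commute and are
nilpotent on $\Sp$, so $\Sp_1=\Sp\cap\FF[\vartheta]\neq0$. Hence $\vartheta$ has
infinite height. Since first derivatives have finite height, the non-zero elements of
$\Sp_1$ have the form $c\vartheta+b$ with $b,c\in\FF$, $c\ne0$. The operator $A_k$
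preserves $\Sp_1$ and multiplies $c$ by $2\sigma_k$. So $\sigma_k$ is algebraic over
$\R$, and therefore real. Thus $\vartheta\pa_k=A_k-\sigma_k$ preserves $\Sp$, and
irreducibility gives $\pa_k\phi\in\FF$ for all $\phi\in\Sp$. If $c_1\vartheta$ and
$c_2\vartheta$ are non-zero elements of $\Sp$, then $c_1/c_2$ is real by Lemma
\ref{lem:height}(iii). So $H_{ijk}=c\,P_{ijk}$ for a real cubic form $P$ and some
$c\in\FF$ with $c\vartheta\in\Sp$ and $c^{(r-1)}=0$.

Let $Z$ be the span of the linear forms $P_{ij}$. As $\Sp\cap\FF=0$, each $\ell\in Z$
determines a unique $\phi_\ell\in\Sp$ with linear part $c\,\ell$, and $H\in\FF[Z]$.
So $\dim Z\ge2$. Put $z_1=\sigma_kx^k$. The terms of top degree in \eqref{eq:op} show
that $z_1Z$ lies in the span of the $P_m$, which has the same dimension. Hence $z_1$
divides every $P_m$, so $P=z_1^2z_2$ and $Z=\langle z_1,z_2\rangle$.

If $r=2$, then $\vartheta=t_{00}$, and the quadratic part of \eqref{eq:words} is
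$c\,g(\ell,dP)=z_1\ell$. The choices $\ell=z_1$ and $\ell=z_2$ give
$c\,g(z_1,z_2)=1$ and $2c\,g(z_1,z_2)=1$, which is absurd.

Let $r\ge3$, and take $Y$ with $z_1(Y)=0$, $z_2(Y)=1$. Then
$S(Y,\cdot)=2c\vartheta\,dz_1$, so
\[
D_YD_0^2\phi_\ell=c''\ell(Y)+2c^2\vartheta\,g(\ell,z_1).
\]
Apply $D_v$, with $v$ of length $r-3$; it kills $c''$. Taking $\ell\ne0$ orthogonal to
$z_1$ gives $t_{vY00}=0$. Some $\ell\in Z$ is not orthogonal to $z_1$, since otherwise
$D_0^2z_1=0$ and $\vartheta$ has finite height. For this $\ell$ we get
$D_v(c^2\vartheta)=0$ for all $v$. So $\vartheta$ has finite height after all, a
contradiction.
\end{proof}

\section{The chain $G_k$ along a transversal geodesic}\label{sec:chain}

The order $r$ is determined by the following fact, proved in Appendix \ref{app:arith}.
For $r=2$ its equations have the solution $\nu=3$.

\begin{lemma}\label{lem:arith}
If $r\ge3$, no $\nu\in\mathbb C$ satisfies $(r-2+\nu)_r=(r-1-\nu)_r=(-2)_r$.
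\end{lemma}

\begin{proposition}\label{prop:r2}
Under the assumption of Section \ref{sec:waves}, $r=2$.
\end{proposition}

\begin{proof}
Suppose $r\ge3$. Let $a=(H^i_j)|_{x=0}$, acting on covectors from the right. Its
entries solve
\begin{equation}\label{eq:ode}
\phi^{(r)}=\theta\phi .
\end{equation}
Choose $\phi\in\Sp$ with $d_x\phi\ne0$ at $x=0$. Let $G_k$ and $\Sigma_k$ be the
differentials of $D_0^k\phi$ in $x$ and in $p$, at $x=p=0$. They obey the matrix
version of \eqref{eq:chain},
\[
G_{k+1}=G_k'+\Sigma_ka,\qquad \Sigma_{k+1}=\Sigma_k'+G_k,\qquad \Sigma_0=0 .
\]
By Proposition \ref{prop:theta}, $G_k^{(r-1-k)}=0$ for $k<r$, and $G_r=\theta G_0$.
Consequently $G_k$, $\Sigma_k$ and $\Sigma_ka$ are polynomials of degree at most $r-2$
for $k\le r-2$, and
\begin{equation}\label{eq:top}
G_{r-1}=0,\qquad \Sigma_{r-1}\ \text{is constant},\qquad
\Sigma_{r-1}a=\theta G_0,\qquad\Sigma_r=0 .
\end{equation}

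\emph{Step 1: $G_0$ has constant direction.} By \eqref{eq:top}, $\theta c$ solves
\eqref{eq:ode} for every $c$ in the real span of the components of $G_0$. Suppose two
such polynomials have degrees $d_1<d_2\le r-2$. Then
$c_2(c_1\theta)^{(r)}=c_1(c_2\theta)^{(r)}$. By Lemma \ref{lem:conic}, $\theta$
continues analytically to a sector at infinity, where it is a series in powers and
logarithms. Let $u^\nu\log^ku$ be its leading monomial in the lexicographic order of
$(\operatorname{Re}\nu,\operatorname{Im}\nu,k)$. The linear equation gives
$(\nu+d_1)_r=(\nu+d_2)_r$, while $(c_1\theta)^{(r)}=c_1\theta^2$ gives
$\operatorname{Re}\nu\le-r$. Then each factor of $(\nu+d_1)_r$ has larger modulus than
the corresponding factor of $(\nu+d_2)_r$, a contradiction. Thus $G_0=c\,\zeta_0$, with
$\zeta_0$ constant and $c$ a polynomial of degree $d\le r-2$. Put $\tau=\theta c$.

\emph{Step 2: $\theta$ is rational.} If $\zeta_0a=0$, all $\Sigma_k$ are multiples of
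$\zeta_0$, contradicting \eqref{eq:top}. As $c\,\zeta_0a=\Sigma_1a$ is a polynomial,
\eqref{eq:ode} has a non-zero rational solution. So $\theta$ and $\tau$ are rational.
Comparing degrees in $\tau^{(r)}=\tau^2/c$ gives
\[
\deg\tau=d-r,\qquad \theta\sim(d-r)_r\,u^{-r}\quad(u\to\infty).
\]
A solution of \eqref{eq:ode} with leading term $u^\nu$ therefore has
$(\nu)_r=(d-r)_r\ne0$. The only such integer $\nu<r$ is $d-r$. So the rational
solutions of degree less than $r$ are the multiples of $\tau$.

\emph{Step 3: reduction to a scalar potential.} Suppose that $\zeta_0,\dots,\zeta_j$
are independent constant covectors with $\zeta_ia=\tau\zeta_{i+1}$ for $i<j$, and that
$2j\le r-1$. By the recursion,
\[
G_{2j}\equiv\Sigma_{2j+1}\equiv c\,\tau^j\zeta_j\pmod{\zeta_0,\dots,\zeta_{j-1}}.
\]
Since $G_{r-1}=0$, we have $2j+1\le r-1$. If $2j+1=r-1$, then \eqref{eq:top} shows that
$\zeta_ja/\tau$ lies in the real span of $\zeta_0,\dots,\zeta_j$. If $2j+1\le r-2$,
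then $\Sigma_{2j+1}$ and $\Sigma_{2j+1}a$ are polynomials of degree at most $r-2$. The
components of $\zeta_ja$ are then rational of degree less than $r$, so
$\zeta_ja=\tau\zeta_{j+1}$ with $\zeta_{j+1}$ constant. Either $\zeta_{j+1}$ depends on
the previous covectors, or we repeat the argument with $j+1$.

In the end, $a/\tau$ acts as a constant endomorphism of a space with cyclic vector
$\zeta_0$. Its transpose has a complex eigenvector, with eigenvalue $\mu$, which takes
the value $1$ on $\zeta_0$. Applying it to the recursion gives \eqref{eq:chain} with
$q=\mu\tau$ and initial term $c$. By \eqref{eq:GY} and \eqref{eq:top}, $cY$ solves
\eqref{eq:ode} whenever $Y''=qY$.

Since $q=O(u^{d-r})$ and $d-r\le-2$, there are solutions $Y$ with leading terms $u^\nu$
and $u^{1-\nu}$ at infinity, for some $\nu\in\mathbb C$. Hence
$(d+\nu)_r=(d+1-\nu)_r=(d-r)_r$. If $d<r-2$ we may take $\nu=0$, and $(d)_r=0$ is a
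contradiction. So $d=r-2$, contradicting Lemma \ref{lem:arith}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At each point let $\mathcal E$ be the space of curvature tensors spanned by all
$\nab^k\RR(X_1,\dots,X_k)$ with $0\le k<r$. Along any curve, \eqref{eq:def} is a linear
system for $\RR,\dots,\nab^{r-1}\RR$ whose coefficients act only on the derivative
indices. So $\mathcal E$ is invariant under parallel transport. If it has rank one, we
are in case (a).

Let $\rk\mathcal E\ge2$. Then $\U$ is dense in $\{\nab^r\RR\ne0\}$. By Section
\ref{sec:frame}, at some point there is a null covector $\om$ with
$\mathcal E\subset(\om\wedge\om^\perp)\odot(\om\wedge\om^\perp)$. It is unique up to
scale because $\rk\mathcal E\ge2$. By the Ambrose--Singer theorem, the holonomy algebra
lies in $\om\wedge\om^\perp$ and so kills $\om$. Passing to the universal cover, $\om$
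extends to a parallel $1$-form, and the inclusion holds everywhere. The construction
preceding Lemma \ref{lem:v} then gives the form \eqref{eq:pp}, with $du=\om$, near
every point.

Let $\Theta$ be $\nab\RR$ with its derivative argument restricted to $\ker\om$. Its
components are the $H_{ijk}$. By Propositions \ref{prop:II}, \ref{prop:theta} and
\ref{prop:r2}, on a dense subset of $\U\cap\{\Theta\ne0\}$ we have
\begin{equation}\label{eq:final}
r=2,\qquad t=\theta\,du\otimes du,\qquad d\theta\wedge du=0 .
\end{equation}
So $\nab^{r-1}\Theta=0$ there. The same is true where $\nab^r\RR=0$ and on the interior
of $\{\Theta=0\}$, hence everywhere.

If $\Theta$ vanishes on an open set, it therefore vanishes identically. Then $H$ is
quadratic, and \eqref{eq:def} gives (b).

Otherwise $r=2$ and $\Theta\ne0$ is parallel. So $H=\frac12a_{ij}(u)x^ix^j+P(x)$ with a
cubic form $P\ne0$. Since $\RR\ne0$ on a dense set, $t$ vanishes on the interior of
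$\{\nab^2\RR=0\}$, and \eqref{eq:final} holds everywhere by continuity. Let $Z$ be the
span of the linear forms $P_{ij}$. By \eqref{eq:ppR},
$\nab^2\zeta=\zeta_iH^i\,du\otimes du$ for $\zeta\in Z$. Hence \eqref{eq:def} with
$t=\theta(u)\,du\otimes du$ is equivalent to
\[
a''=\theta a,\qquad a_{ij}\zeta^j=\theta\zeta_i,\qquad \zeta^iP_i=0\qquad(\zeta\in Z).
\]
The last condition says that $Z$ is totally null, and the first two imply
$\theta''=\theta^2$. With $b=a-\theta\eta$ these are exactly the conditions in (c).

This also proves the converse for (c), and for (b) it is immediate from
\eqref{eq:ppR}. In (c) with $\theta\ne0$, the space $\Sp$ contains both $\theta(u)$ and
a function depending on $x$, so $g$ is not recurrent. Then $\om$ is unique up to scale
and $\Theta\ne0$, so $g$ is not a plane wave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The parallel null vector field is $\om^\sharp$. Case (c) requires $r=2$ and $\eta$
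indefinite. In that case $\nab^2\theta=\theta^2\,\om\otimes\om$ and
$\theta\not\equiv0$, so $\theta$ and $d\theta$ have no common zero. Along a geodesic
with $\dot u=1$, $\theta$ is thus a non-zero solution of $\theta''=\theta^2$. Such a
solution blows up in finite time in at least one direction, so $g$ is incomplete.
\end{proof}

\begin{remark}
For a definite metric only (a) can occur. Locally $\RR=f\,\RR_0$ with $\RR_0$ parallel,
and the proof of Lemma \ref{lem:null} excludes type I. So $\RR_0=\pm F\otimes F$ with
$F$ simple and parallel, and every point has a neighbourhood isometric to an open
subset of a product $\Sigma^2\times\R^{n-2}$. Together with \cite{tanno} for the case
$\nab^r\RR\equiv0$, this recovers the dichotomy of \cite{sen26}.
\end{remark}

\begin{remark}
The conjectures of \cite{sen23} are stated for all equations
$\nab^r\RR+t^{(1)}\otimes\nab^{r-1}\RR+\dots+t^{(r)}\otimes\RR=0$. Our arguments use
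the absence of the intermediate terms, and we make no claim about that wider class.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:conic}}\label{app:conic}

Write $f=f_1/f_2$ in lowest terms. The first equation says that $\phi^{(r)}/\phi$ is
the same for all $\phi$ in $(b/f_2)\langle f_1,f_2\rangle$. The two equations together
say this for all $\phi$ in $(b/f_2^2)\langle f_1^2,f_1f_2,f_2^2\rangle$. Both conditions
are invariant under linear changes of $(f_1,f_2)$. They keep their form at infinity,
because
\[
\big(u^{r-1}\phi(1/u)\big)^{(r)}=(-1)^ru^{-r-1}\phi^{(r)}(1/u).
\]
So, to study any point of the sphere, we may take it to be $u=0$ and assume
$f=u^e(1+O(u))$ with $e\ge1$. The first equation is
$\sum_{j\ge1}\binom rjf^{(j)}b^{(r-j)}=0$. As $f^{(j)}/f'=O(u^{1-j})$, its singularity
is regular.

Each leading exponent $\nu$ of a solution of both equations satisfies
$(\nu)_r=(\nu+e)_r=(\nu+2e)_r$. Since $(\nu+1)_r/(\nu)_r=(\nu+1)/(\nu+1-r)$, the
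function $|(\cdot)_r|$ takes each non-zero value at most twice on $\nu+\mathbb Z$. So
the three numbers vanish, and $\nu$ is an integer with $0\le\nu\le r-1-2e$.

If a logarithm occurs, monodromy produces a common solution $b=b_0+b_1\log u$, where
$b_0,b_1$ are holomorphic and $b_1=u^\nu(1+O(u))$ is itself a common solution. For
$j=0,1,2$ the leading term of $f^{-j}(f^jb)^{(r)}$ is
\[
\pm(\nu+je)!\,(r-1-\nu-je)!\;u^{\nu-r}.
\]
These three terms must agree, but $k!\,(r-1-k)!$ takes each value at most twice. So all
common solutions are holomorphic at the point. Hence the original $b$ continues to an
entire function which is $O(u^{r-1})$ at infinity, and $b^{(r)}=0$. \qed

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

Put $m=r-2\ge1$, $N=\nu(1-\nu)$ and $\Phi(\nu)=\prod_{j=1}^m(\nu+j)$. The equations
read
\[
N\Phi(\nu)=N\Phi(1-\nu)=\pm(m+3)! .
\]
Since $|\nu+j|^2-|1-\nu+j|^2=(2j+1)(2\operatorname{Re}\nu-1)$, we get
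$\operatorname{Re}\nu=\frac12$, so $N>0$. Multiplying the two equations gives
$\rho(m)=1$, where
\[
\rho(k)=\frac{N^2}{36}\prod_{j=1}^k\frac{j^2+j+N}{(j+3)^2}
=\frac{N^2}{(k+1)(k+2)^2(k+3)^2}\prod_{j=1}^k\Big(1+\frac N{j(j+1)}\Big).
\]
The equation $\rho(m)=1$ has only one positive root $N$. Now $\nu$ is an algebraic
integer, and its conjugates satisfy the same equations. So $N$ is an integer. Moreover:
\begin{equation}\label{eq:primes}
\text{every prime }p\le m+3\text{ divides }j^2+j+N\text{ for some }j\ge0 .
\end{equation}
In particular $N$ is even, so $2N-1$ has a prime factor $p\equiv3\pmod4$. Modulo this
prime the discriminant $1-4N\equiv-1$ is not a square. Hence $m+3<p$, and $m\le2N-5$.

The $j$-th factor in the first product exceeds $1$ exactly when $5j+9<N$. So on any
interval $\rho$ attains its minimum at an endpoint.

Let $N\ge54$. Then $\rho(0)>1$. By the reflection formula for the Gamma function,
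\[
\prod_{j\ge1}\Big(1+\frac N{j(j+1)}\Big)=\frac{\cosh\big(\pi\sqrt{N-1/4}\big)}{\pi N},
\]
and the factors with $j>2N-5$ contribute at most $e^{N/(2N-4)}<2$. Therefore
\[
\rho(2N-5)>\frac{\cosh\big(\pi\sqrt{N-1/4}\big)}{64\pi N^4}.
\]
The right side exceeds $2$ at $N=54$ and increases from there on. So $\rho(m)>1$, a
contradiction.

Let $N<54$ and $m\ge4$. Condition \eqref{eq:primes} for $p=2,3,5,7$ leaves only
$N=28,30,40$. All three violate it for $p=11$, so $m\le7$. But $\rho(0)>1$ and
$\rho(7)>1$ when $N\ge28$, so again $\rho(m)>1$.

Finally let $m\le3$. Since $N$ is an integer, $\nu$ is not real, whereas
$\Phi(\nu)=\Phi(\bar\nu)$ is real. The arguments of the numbers $\nu+j$ have the same
sign and modulus less than $\pi/2$, so $m=3$. Then $\Phi(\nu)=(18-N)\nu+6-7N$. This
forces $N=18$ and $N\Phi(\nu)=-2160\ne\pm720$. \qed

\end{document}
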